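# KdV solitons in a slowly varying potential: all orders, and beyond the Ehrenfest time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holmer described the KdV soliton in a potential $B(hx,ht)$ to leading order, for times of order $h^{-1}\log h^{-1}$, with an $H^1$ error of order $h^{1/2}$. We justify the modulation equations to every order in $h$ and show that the error $h^{1/2}$ is optimal. For positive time-independent potentials we reach times of order $h^{-2}$. On this scale Holmer's Hamiltonian equations are no longer correct: a trapped soliton radiates energy at an explicit rate, and its oscillations grow.

## 1. Introduction

Let $\theta(y)=2\operatorname{sech}^2y$ and $\eta_{a,c}(x)=c^2\theta(c(x-a))$. We study
$$u_t=-\partial_x(u_{xx}+3u^2-bu),\qquad b(x,t)=B(hx,ht),\qquad u|_{t=0}=\eta_{A_0/h,\,c_0},\tag{1}$$
for small $h>0$. The real function $B(X,T)$ is smooth and bounded together with all its derivatives. It is not assumed small.

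The solution is global, and smooth with values in every $H^k$. This is standard: the energy method [K] gives local existence, and Gronwall's inequality for the first three KdV integrals prevents blow-up.

### Previous results

Dejak and Sigal [DS] treated small potentials. To my knowledge, the best result for potentials of size one is Holmer's [H]. Let $B\in C_c^\infty(\mathbb R^2)$ and consider
$$\frac{dA}{dT}=4c^2-B(A,T),\qquad \frac{dc}{dT}=\frac13cB_X(A,T).\tag{2}$$
For $t\lesssim h^{-1}\log h^{-1}$, while $c$ stays in a compact subset of $(0,\infty)$, he proves that $u=\eta_{a,c}+v$, where:

- $v=O(h^{1/2}e^{Cht})$ in $L^\infty_tH^1_x$, and also in $L^2_tH^1_x$ near the soliton;
- (2), with $A=ha$ and $T=ht$, predicts $a$ up to $O(e^{Cht})$ and $c$ up to $O(he^{Cht})$.

There are related results for other equations.

- Holmer and Zhang [HZ] proved a Benjamin–Ono analogue.
- For mKdV, an $O(h^2)$ error is known on the same time scale [HPZ], and a higher-order construction was announced in [H2].
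- Muñoz [M1, M2] treated gKdV with a monotone, asymptotically constant coefficient in the nonlinearity, globally in time. He obtained correction terms in the modulation equations. He bounded the defect between $h^{1+}$ and $h^{1/2}$, and posed this gap as an open problem for his model.
- Westdorp and Hupkes [WH] used weighted spaces to treat KdV with multiplicative forcing.

The shelf that a perturbed soliton leaves behind was found formally in [KM, KN].

### Results

Fix an integer $N\ge2$ and $\delta\in(0,1)$ with $\delta<c_0<1/\delta$. In §2 we construct by recursion
$$W=\sum_{j=1}^Nh^jW_j(y;A,c,T),\qquad P=\sum_{j=1}^Nh^jp_j(A,c,T),\qquad Q=\sum_{j=1}^Nh^jq_j(A,c,T).$$
In §3 we define parameters $a(t),c(t)$ starting from $A_0/h,\ c_0$. Throughout,
$$A=ha,\quad T=ht,\quad y=c(x-a),\quad \eta=\eta_{a,c},\quad v=u-\eta,\quad \psi(z)=(1+e^{-\delta z})^{-1}.$$
Let $t_\delta\le\infty$ be the first time at which $c\in\{\delta,1/\delta\}$. Constants never depend on $h$ or $t$, and $h$ is always sufficiently small.

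We say that **the expansion holds** on an interval $[0,t_1]$ if $a,c$ are defined there and, for a fixed $\gamma>0$,
$$\|\psi(x-a)^{1/2}(v-c^2W)\|_{L^2}\lesssim he^{-\gamma t}+h^{N+1},\tag{3}$$
$$|\dot a-4c^2+B(A,T)-c^2P|+|\dot c-c^4Q|\lesssim h^2e^{-\gamma t}+h^{N+1},\tag{4}$$
$$\int\psi(x-a)v^2\,dx\lesssim h^2,\qquad \int_J\!\int\psi'(x-a)v_x^2\,dx\,dt\lesssim h^2,\tag{5}$$
where $J\subset[0,t_1]$ is any interval of length at most one. No factor $e^{Cht}$ appears in these bounds. The first terms of (4) are
$$\dot a=4c^2-B-\frac{hB_X}{3c}+O(h^2),\qquad \dot c=\frac{hcB_X}{3}-\frac{h^2B_X^2}{36c^2}+O(h^3+h^2e^{-\gamma t}).\tag{6}$$

**Theorem 1 (general potentials).**

(a) Let $\lambda>0$ and $\lambda\ge\sup B_X$. For some $\epsilon_1>0$, the expansion holds for $t\le\min\{t_\delta,(\lambda h)^{-1}\log(\epsilon_1/h)\}$, and there $\|v\|_{H^1}^2\lesssim he^{\lambda ht}$.

(b) If $B\in C_c^\infty(\mathbb R^2)$, the expansion holds for $t\le\min\{t_\delta,h^{-N}\}$, and there $\|v\|_{H^1}^2\lesssim h$.

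(c) Let $(\bar a,\bar c)$ solve (6) without its error terms, with data $(A_0/h,c_0)$. While the expansion holds and $\delta/2\le\bar c\le2/\delta$,
$$h|a-\bar a|+|c-\bar c|\lesssim h^2e^{Cht}.$$
If $(\bar a,\bar c)$ instead solves the order-$N$ system in (4), with suitable data $(h\bar a,\bar c)(0)=(A_0,c_0)+O(h^2)$, the bound is $h^Ne^{Cht}$.

(d) For fixed $T_1$ with $T_1/h\le t_\delta$,
$$\inf_{a',c'}\|u(T_1/h)-\eta_{a',c'}\|_{L^2}^2\ge\frac49\,h\,e^{-T_1\sup|B_X|}\int_0^{T_1}B_X(A,T)^2\,dT-Ch^2.$$
Here $A$ may be taken to be the solution of (2).

(e) There are a time-independent $B$ with $\sup B'=1$ and initial data for which $\|v\|_{L^2}^2\asymp he^{ht}$ when $1\le ht\le\frac13\log h^{-1}$.

Thus, under Holmer's hypotheses, an explicit system gains a power of $h$ in both parameters, and the order-$N$ systems gain any power. By (d), the error $h^{1/2}$ is optimal unless $B_X$ vanishes along the trajectory. By (e), the rate in (a) cannot be lowered in general.

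Next set
$$H(u)=\frac12\int(u_x^2+bu^2-2u^3)\,dx,\qquad E=\frac83c^3B(A,T)-\frac{32}5c^5,\qquad E_0=E|_{t=0}.$$
When $B$ does not depend on $T$, the system (2) conserves $E$.

**Theorem 2 (times of order $h^{-2}$).** Let $B=B(X)$ and $b_*:=\inf B>0$.

(a) There is $\epsilon_0=\epsilon_0(B,N,\delta)>0$ such that the expansion holds as long as $t\le\min\{t_\delta,h^{-N}\}$ and $E_0-E\le\epsilon_0$. If $\delta$ is small enough, this includes an interval $[0,\sigma_0h^{-2}]$ with $\sigma_0>0$ independent of $h$.

(b) Suppose also that $B$ is constant on $(-\infty,-L]$, where $L>|A_0|$. Then for every $\sigma_1>0$ the expansion holds as long as $t\le\min\{t_\delta,\sigma_1h^{-2}\}$ and $|A|\le L$. The radiated energy need not be small.

In both cases $\|v\|_{H^1}^2\lesssim h^2(1+t)$, and
$$H(v)=E_0-E+O(h^2)=\frac29h^2\int_0^tB(A)B'(A)^2\,dt'+O(h^2+h^3t).\tag{7}$$

By Theorem 1(e), this bound on $v$ is false for some sign-changing potentials. For such potentials I claim nothing beyond Theorem 1.

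For the last result, let $B$ be as in Theorem 2, with $B'(X_*)=0>B''(X_*)$, and put $c_*=\frac12\sqrt{B(X_*)}$. Then $E$ has a nondegenerate local maximum $E_*$ at $(X_*,c_*)$, so this point is a stable centre of (2). Let $\mathcal O(E)$, $E_-<E<E_*$, be the family of periodic orbits around it.

Let $D(E)$ be the time average of $\frac29BB'^2$ over $\mathcal O(E)$. It is positive, because $B'$ cannot vanish identically on a nonconstant periodic orbit.

**Theorem 3 (radiative instability of trapped solitons).** Let $(A_0,c_0)\in\mathcal O(E_0)$, and let $\mathcal E$ solve $\mathcal E'=-D(\mathcal E)$, $\mathcal E(0)=E_0$. Fix $\sigma_1$ with $\mathcal E(\sigma_1)>E_-$, and choose $\delta$ so that $\delta<c<1/\delta$ on $\mathcal O(\mathcal E(\sigma_1))$. Assume that $B$ is constant near $-\infty$, or that $E_0-\mathcal E(\sigma_1)<\epsilon_0$. Then the expansion holds for $0\le t\le\sigma_1h^{-2}$, and
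$$E(A(t),c(t))=\mathcal E(h^2t)+O(h).$$
Moreover, $D(E)\sim\dfrac{|B''(X_*)|}{3c_*}(E_*-E)$ as $E\uparrow E_*$.

In particular, any small nonzero oscillation about the centre, fixed independently of $h$, grows to a definite size in time $O(h^{-2})$.

### Method

We use the weighted linear theory and orthogonality conditions of Pego and Weinstein [PW], as in [MT, WH]. Correction profiles that do not decay on the left follow [MM2, M1]. The monotonicity identities go back to Kato [K] and Martel and Merle [MM1, MM2].

A large potential is not a small perturbation in the weighted space. We therefore work in a window extending $\log^2h$ behind the soliton and a small multiple of $h^{-1}$ ahead of it. This gives a local result, Proposition 5, whose constants are uniform in time. Its hypotheses are then checked by balance laws and, for Theorem 2(b), by the Lax operator.

We write $\langle f,g\rangle=\int fg$, and $O(h^\infty)$ means $O(h^k)$ for every $k$.

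## 2. The profiles

Put $\Lambda=2+y\partial_y$, $\mathcal L=-\partial_y^2+4-6\theta$ and $\mathcal A=\partial_y\mathcal L$. Then $\mathcal L\theta'=0$ and $\mathcal L\Lambda\theta=-8\theta$. Let
$$\zeta_1=\theta,\qquad \zeta_2=\int_{-\infty}^y\Lambda\theta .$$
From $\int\theta=4$ and $\int\theta^2=16/3$ we get
$$\langle\theta',\zeta_1\rangle=0,\qquad\langle\theta',\zeta_2\rangle=-8,\qquad\langle\Lambda\theta,\zeta_1\rangle=\langle\Lambda\theta,\zeta_2\rangle=8.\tag{8}$$

Write $v=c^2V(y,s)$ with $ds=c^3dt$, and set
$$p=\frac{\dot a+B(A,T)}{c^2}-4,\qquad q=\frac{\dot c}{c^4},\qquad\beta=\frac{B(A+hy/c,T)-B(A,T)}{c^2}.$$
Equation (1) becomes
$$V_s=\mathcal AV+\partial_y\big(\beta(\theta+V)-3V^2\big)+p(\theta+V)_y-q\Lambda(\theta+V).\tag{9}$$
The residual of $(W,P,Q)$ in this equation is
$$F=\mathcal AW+\partial_y\big(\beta(\theta+W)-3W^2\big)+P(\theta+W)_y-Q\Lambda(\theta+W)-\mathcal DW,$$
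$$\mathcal D=hc^{-3}\big[(c^2(4+P)-B)\partial_A+\partial_T\big]+cQ\,\partial_c.$$

Let $\mathcal Y$ be the space of smooth functions each of whose derivatives, including the function itself, is $O(\langle y\rangle^n\min\{1,e^{-2y}\})$ for some $n$. It is closed under products, $\partial_y$, and multiplication by $y$. A *coefficient* is a polynomial in $c^{\pm1}$, $B(A,T)$ and the derivatives of $B$ at $(A,T)$.

Fix $\alpha=\delta^2/32$ and write $\|f\|_\alpha=\|e^{\alpha y}f\|_{L^2}$.

**Lemma 4.** There are coefficients $p_j,q_j$, and finite sums $W_j$ of coefficients times elements of $\mathcal Y$, such that $\langle W_j,\zeta_i\rangle=0$ and $\|F\|_\alpha\lesssim h^{N+1}$, uniformly in $A$, $T$ and $c\in[\delta,1/\delta]$. They all vanish on any open set where $B=0$. With $g=c^{-3}B_X$,
$$p_1=-g/3,\qquad q_1=g/3,\qquad q_2=-g^2/36.$$

*Proof.* We first show that if $f\in\mathcal Y$ is orthogonal to $\zeta_1,\zeta_2$, then $\mathcal AZ=f$ has a unique solution $Z\in\mathcal Y$ orthogonal to $\zeta_1,\zeta_2$.

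Put $G=-\int_y^\infty f\in\mathcal Y$. Then $\langle G,\theta'\rangle=-\langle f,\theta\rangle=0$. Choose $\vartheta$ with $\mathcal L\vartheta=0$ and $\theta'\vartheta'-\theta''\vartheta=1$; it satisfies $|\vartheta|+|\vartheta'|\lesssim e^{2|y|}$. The function
$$Z=\vartheta\int_y^\infty\theta'G+\theta'\int_0^y\vartheta G$$
solves $\mathcal LZ=G$. Using $\int_y^\infty\theta'G=-\int_{-\infty}^y\theta'G$ for $y<0$, we see that $Z\in\mathcal Y$. Also
$$-8\langle Z,\theta\rangle=\langle G,\Lambda\theta\rangle=-\langle f,\zeta_2\rangle=0.$$
The kernel of $\mathcal A$ in $\mathcal Y$ is spanned by $\theta'$. By (8), adding a unique multiple of $\theta'$ gives $\langle Z,\zeta_2\rangle=0$.

Now Taylor expand $\beta$ in $h$. The coefficient of $h^j$ in $F$ has the form
$$\mathcal AW_j+p_j\theta'-q_j\Lambda\theta-f_j,$$
where $f_j$ is a finite sum of coefficients times elements of $\mathcal Y$, determined by the earlier terms. By (8), there are unique $p_j,q_j$ that make $f_j-p_j\theta'+q_j\Lambda\theta$ orthogonal to $\zeta_1,\zeta_2$. We then solve for $W_j$. Taylor's theorem gives $|F|\lesssim h^{N+1}\langle y\rangle^n\min\{1,e^{-2y}\}$, and hence the bound on $\|F\|_\alpha$. The vanishing statement follows by induction.

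At first order the equation is
$$\mathcal AW_1+\mathcal N\theta=0,\qquad \mathcal Nf=g(yf)_y+p_1f_y-q_1\Lambda f.$$
Since $\langle(y\theta)',\zeta_1\rangle=8/3$ and $\langle(y\theta)',\zeta_2\rangle=0$, we get $q_1=-p_1=g/3$. Hence $\mathcal N=\frac g3(1+2y\partial_y-\partial_y)$, which is skew-symmetric. Direct differentiation shows that, for a constant $k_0$,
$$W_1=\frac g3\Big(\frac{\tanh y-1}2+\frac14\Lambda\theta+\frac12y\theta+\frac18y^2\theta'+k_0\theta'\Big).$$
In particular $W_1(-\infty)=-g/3$. This is the shelf.

Pair the second-order equation with $\theta$. The terms $\mathcal AW_2$, $p_2\theta'$ and $(y^2\theta)'$ contribute nothing, and neither do the parameter derivatives of $W_1$. Therefore
$$8q_2=\langle\mathcal NW_1,\theta\rangle+3\langle W_1^2,\theta'\rangle=\langle W_1,\mathcal AW_1\rangle+3\langle W_1^2,\theta'\rangle=-2W_1(-\infty)^2,$$
where the last step is an integration by parts. ∎

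## 3. The local estimate

### The linear flow

Let $\Pi$ be the projection onto $\{\zeta_1,\zeta_2\}^\perp$ along $\operatorname{span}\{\theta',\Lambda\theta\}$. We use the following theorem of Pego and Weinstein ([PW]; see [MT, Proposition 2.2]).

*The operator $\mathcal A$ generates a $C_0$ semigroup in the norm $\|\cdot\|_\alpha$ that commutes with $\Pi$, and $\|e^{s\mathcal A}\Pi f\|_\alpha\lesssim e^{-\gamma_0s}\|f\|_\alpha$ for some $\gamma_0>0$.*

Put $\|f\|_*=\|e^{\alpha y}f\|_{H^{-3/2}}$. Then $\|f\|_*+\|f_y\|_*\lesssim\|f\|_\alpha$. Also $|\langle f,\zeta_i\rangle|\lesssim\|f\|_*$, because $e^{-\alpha y}\zeta_i$ is a Schwartz function. So $\Pi$ is bounded in $\|\cdot\|_*$. We claim that
$$\|e^{s\mathcal A}\Pi f\|_\alpha\lesssim(1+s^{-3/4})e^{-\gamma_0s}\|f\|_*.\tag{10}$$

Indeed, after conjugation by $e^{\alpha y}$, the symbol of $-\partial_y^3+4\partial_y$ has real part $-3\alpha\xi^2+\alpha^3-4\alpha$. Duhamel's formula thus gives, for $s\le1$,
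$$\|e^{s\mathcal A}f\|_\alpha\lesssim s^{-3/4}\|f\|_*+\int_0^s(s-s')^{-1/2}\|e^{s'\mathcal A}f\|_\alpha\,ds'.$$
The singular Gronwall inequality proves (10) for $s\le1$, and the quoted theorem extends it to $s\ge1$.

### The parameters

Let $R=\rho/h$, with $\rho>0$ chosen below, and let $\ell=\log^2h$. Take a cutoff $0\le\chi(y)\le1$ equal to $1$ on $[-\ell,R/\delta+1]$ and supported in $[-\ell-1,R/\delta+2]$, with derivatives bounded uniformly in $h$. Set
$$r=V-W,\qquad w=\chi r,\qquad\tilde p=p-P,\qquad\tilde q=q-Q.$$
For the given solution $u$, the function $w$ depends smoothly on $(t,a,c)$, and
$$\Gamma_1:=c^{-1}\partial_aw=\chi(\theta'+V_y-hc^{-1}W_A),\qquad\Gamma_2:=c\,\partial_cw=-\chi(\Lambda\theta+\Lambda V+cW_c).$$

We define $(a(t),c(t))$, starting from $(A_0/h,c_0)$, by the conditions
$$\langle w(t),\zeta_i\rangle=\langle w(0),\zeta_i\rangle,\qquad i=1,2.\tag{11}$$
The implicit function theorem applies as long as the matrix $\langle\Gamma_j,\zeta_i\rangle$ is invertible. By (8), it is invertible at $t=0$. Since $w(0)=-\chi W$, we have $\|w(0)\|_\alpha\lesssim h$, and the right side of (11) equals $\langle(1-\chi)W,\zeta_i\rangle=O(h^\infty)$.

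Subtracting the equation for $W$ from (9) gives
$$w_s=\mathcal Aw+(mw)_y-Qw+\tilde p\,\Gamma_1+\tilde q\,\Gamma_2+\chi F+\mathcal R,\tag{12}$$
$$m=\beta+P-Qy-3(V+W),\qquad\mathcal R=[\chi,\mathcal A]r-\chi'mr.$$

In the original variables,
$$v_t=-\partial_x(v_{xx}+6\eta v+3v^2-bv)+f,\qquad f=c^5\big((\beta\theta)_y+p\theta'-q\Lambda\theta\big).\tag{13}$$
For a smooth weight $\omega(x,t)$ that is bounded with its derivatives, this gives Kato's identity
$$\begin{aligned}\frac d{dt}\int\omega v^2={}&\int(\omega_t-b\omega_x+\omega_{xxx}+b_x\omega)v^2-\int\omega_x(3v_x^2-4v^3)\\&+6\int(\omega_x\eta-\omega\eta_x)v^2+2\int\omega vf.\end{aligned}\tag{14}$$

**Proposition 5.** There are $\epsilon,\rho,\gamma>0$, depending only on $B,N,\delta$, with the following property. Suppose that the parameters are defined on $[0,t_1)$, where $t_1\le h^{-N}$, and that:

- **(H1)** on $[0,t_1)$ we have $\delta\le c\le1/\delta$, $\|u\|_{H^1}\le h^{-1}$, and $|v|\le\epsilon$ for $x\ge a-1/h$;
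- **(H2)** either $\int_0^{ht_1}\sup_X|B_X|\,dT\le h^{-1/2}$, or $B=B(X)$ with $b_*=\inf B>0$.

Then the parameters extend beyond $t_1$, the expansion holds on $[0,t_1]$, and $\langle v,\eta\rangle=O(h^\infty)$ there. The constants do not depend on $t_1$.

*Proof.* We work on an initial interval on which
$$|p|\le\tfrac12,\qquad\|w\|_\alpha\le h^{3/4},\tag{15}$$
and improve these bounds.

**Step 1: the solution ahead of the window.** We show that
$$\int_{x\ge a+R}u^2\,dx\le e^{-\delta R/4}.\tag{16}$$
Let $\Psi=\psi(x-a-R)$. We use
$$|\psi''|\le\delta\psi',\qquad|\psi'''|\le\delta^2\psi',\qquad0<\psi'(z)\le e^{-\delta|z|},\qquad\psi(z)\le e^{\delta z}.$$
On the zone $\mathcal Z=\{|x-a-R|\le R/2\}$ we have $|u|\le2\epsilon$ and, for small $\rho$,
$$b+\dot a\ge c^2(4+p)-\tfrac32\rho\sup|B_X|\ge3\delta^2.$$
Outside $\mathcal Z$ we have $\Psi'\le e^{-\delta R/2}$.

In the first case of (H2), use the identity
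$$\frac d{dt}\int\Psi u^2=\int\Big(-3\Psi'u_x^2+\big[\Psi'''+(4u-b-\dot a)\Psi'\big]u^2+b_x\Psi u^2\Big).$$
The square bracket is nonpositive on $\mathcal Z$ if $8\epsilon\le\delta^2$. Outside $\mathcal Z$ it contributes $O(h^{-3}e^{-\delta R/2})$. Initially $\int\Psi u^2\lesssim e^{-\delta R}$. Gronwall's inequality gives
$$\int\Psi u^2\lesssim h^{-N-3}\exp(h^{-1/2}-\delta R/2),$$
which implies (16).

In the second case, put $G=bu-3u^2$ and $\mathfrak e=u_x^2+bu^2-2u^3$. Since $u_t=(G-u_{xx})_x$ and $b_t=0$, integration by parts gives
$$\frac d{dt}\int\Psi\mathfrak e=-\int\Psi'\big(3u_{xx}^2+G^2+4G_xu_x+\dot a\,\mathfrak e\big)-2\int\Psi''Gu_x+\int\Psi'''u_x^2.$$
Discard the term in $u_{xx}^2$. On $\mathcal Z$, the remaining integrand is at most $-\Psi'$ times
$$(4b+\dot a-\delta^2)u_x^2+b(b+\dot a)u^2-2\delta b|uu_x|-C(\epsilon+h)(u^2+u_x^2).$$
Because $2\delta b|uu_x|\le bu_x^2+\delta^2bu^2$, this expression is at least
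$$2b_*u_x^2+2\delta^2b_*u^2-C(\epsilon+h)(u^2+u_x^2),$$
which is nonnegative for small $\epsilon$. The complement of $\mathcal Z$ contributes $O(h^{-4}e^{-\delta R/2})$. Hence $\int\Psi\mathfrak e\le Ch^{-N-4}e^{-\delta R/2}$. For $x\ge a+R/2$ we have $\mathfrak e\ge b_*u^2/2$, and elsewhere $\Psi\le e^{-\delta R/2}$. This proves (16).

**Step 2: the cutoff errors.** On $\operatorname{supp}\chi$ we have $|\beta|+|Qy|\lesssim h|y|$, $|V|\le\epsilon/\delta^2$, and $|W|\lesssim h\ell^n$ for some $n$. So for small $h$,
$$|m|\le C_1(\epsilon+\rho)\quad\text{on }\operatorname{supp}\chi,\tag{17}$$
with $C_1$ independent of $\epsilon$ and $\rho$.

Let $\chi_-$ and $\chi_+$ be bump functions equal to $1$ on the left and right transition intervals of $\chi$, and supported within distance one of them. By (H1), $\|\chi_\pm r\|_{H^1}\lesssim h^{-1}$. Since $y\ge R/\delta$ implies $x\ge a+R$, (16) gives $\|\chi_+r\|_{L^2}\lesssim e^{-\delta R/8}$. Interpolating, and using $\alpha R/\delta=\delta R/32$, we find
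$$\|e^{\alpha y}\chi_-r\|_{H^{1/2}}\lesssim h^{-1}e^{-\alpha\ell},\qquad\|e^{\alpha y}\chi_+r\|_{H^{1/2}}\lesssim h^{-1/2}e^{\delta R/32-\delta R/16}.$$
Both are $O(h^\infty)$. The commutator $[\chi,\mathcal A]$ has order two, and its coefficients are uniformly smooth and supported in the transition intervals. Therefore
$$\|\mathcal R\|_*+\|\langle y\rangle\chi_\pm r\|_\alpha=O(h^\infty).\tag{18}$$

**Step 3: the modulation equations.** By (18), in the norm $\|\cdot\|_*$,
$$\Gamma_1=\theta'+w_y+O(h),\qquad\Gamma_2=-\Lambda\theta-\Lambda w+O(h).$$
The pairings of $w_y$ and $\Lambda w$ with $\zeta_i$ are $O(\|w\|_\alpha)$. So by (8) and (15), the matrix $\langle\Gamma_j,\zeta_i\rangle$ has a uniformly bounded inverse. Since $|y|\lesssim h^{-1}$ on $\operatorname{supp}w$, we also have
$$\|\Gamma_j\|_*\lesssim1+h^{-1}\|w\|_\alpha.\tag{19}$$

Pair (12) with $\zeta_i$. The left side vanishes by (11). We have $\langle\mathcal Aw,\zeta_1\rangle=0$ and $\langle\mathcal Aw,\zeta_2\rangle=8\langle w,\zeta_1\rangle=O(h^\infty)$. Moreover,
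$$|\zeta_i'|\lesssim e^{-|y|},\qquad|m|\lesssim h\langle y\rangle^n+|r|.$$
With (18), these give $|\langle mw,\zeta_i'\rangle|\lesssim h\|w\|_\alpha+\|w\|_\alpha^2+O(h^\infty)$. Hence
$$|\tilde p|+|\tilde q|\lesssim h\|w\|_\alpha+\|w\|_\alpha^2+h^{N+1}.\tag{20}$$

Steps 2 and 3 use the bound on $p$ only through (16), which holds at $t=0$ because $v=0$. Thus $p(0)=O(h)$, and (15) does hold on some initial interval.

**Step 4: decay.** Write (12) as $w_s=\mathcal Aw+\mathcal F$. By (15) and (17)–(20),
$$\|\mathcal F\|_*\le\big(C_2(\epsilon+\rho)+Ch^{1/2}\big)\|w\|_\alpha+Ch^{N+1},$$
with $C_2$ independent of $\epsilon$ and $\rho$. By (11), $\|w-\Pi w\|_\alpha=O(h^\infty)$. Duhamel's formula and (10) give
$$\|w(s)\|_\alpha\lesssim he^{-\gamma_0s}+h^{N+1}+\int_0^s\big(1+(s-s')^{-3/4}\big)e^{-\gamma_0(s-s')}\|\mathcal F(s')\|_*\,ds'.$$
Let $S$ be the supremum of $\|w(s)\|_\alpha/(he^{-\gamma_0s/2}+h^{N+1})$ over the interval. For small $\epsilon$ and $\rho$ we obtain $S\le C+S/2$. Since $s\ge\delta^3t$,
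$$\|w\|_\alpha\lesssim he^{-\gamma t}+h^{N+1},\qquad\gamma=\delta^3\gamma_0/2.\tag{21}$$

Together with (20), this proves (4) and strictly improves (15). So these estimates hold on all of $[0,t_1)$. The derivatives $\dot a,\dot c$ and the inverse Jacobian are bounded, so the parameters extend beyond $t_1$.

**Step 5: the remaining estimates.** We have $\psi(x-a)\le\min\{1,e^{\delta^2y}\}\le e^{2\alpha y}$. So (3) follows from (21) where $\chi=1$, from (H1) for $y\le-\ell$, and from (16) for $y\ge R/\delta$. The same splitting gives
$$\langle V,\theta\rangle=\langle r,\theta\rangle=\langle w,\theta\rangle+O(h^\infty)=O(h^\infty).$$

The first bound in (5) follows from (3) and $\|W\|_\alpha\lesssim h$. By (4), $|f|\lesssim he^{-|y|}$. Hence the last two terms of (14) are $O(h^2)$ whenever $\omega$ and $\omega_x$ are uniformly bounded.

Finally, take $\omega=\psi(x-a)$ in (14). By (H1),
$$\int\omega_x|v|^3\lesssim\int\omega v^2+O(h^\infty).$$
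Thus every term on the right of (14) except $-3\int\omega_xv_x^2$ is $O(h^2)$. Integrating over $J$ proves the second bound in (5). ∎

## 4. Balance laws and proof of Theorem 1

Assume the hypotheses of Proposition 5. Equation (1) gives
$$\frac d{dt}\int u^2=\int b_xu^2,\qquad\frac d{dt}H(u)=\frac12\int b_tu^2.$$
By (5),
$$\int\eta v^2\lesssim h^2,\qquad \int|x-a|\,\eta|v|\lesssim h.$$
We also have $\langle v,\eta\rangle=O(h^\infty)$ and $H'(\eta)=(b-4c^2)\eta$. Since $\theta$ is even, $H(\eta)=E+O(h^2)$. It follows that
$$\mu:=\int u^2-\frac{16}3c^3=\|v\|_{L^2}^2+O(h^\infty),\qquad H(u)=E+H(v)+O(h^2).\tag{22}$$

The same facts and Taylor expansion give
$$\int b_xu^2=\frac{16}3hc^3B_X+\int b_xv^2+O(h^3),$$
and likewise with $b_t,B_T$ in place of $b_x,B_X$. Now use (6), together with $E_A=\frac83c^3B_X$ and $E_c=8c^2(B-4c^2)$. Up to errors $O(h^3+h^2e^{-\gamma t})$,
$$\dot\mu=\int b_xv^2+\frac49h^2B_X^2,\tag{23}$$
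$$\dot E=\frac83hc^3B_T-\frac29h^2BB_X^2.\tag{24}$$
Integrating (24) and using (22), we obtain
$$H(v)=\frac12\int_0^t\!\!\int b_tv^2+\frac29h^2\int_0^tBB_X^2+O(h^2+h^3t).\tag{25}$$

**Proof of (a).** Work on the maximal initial part of the stated interval on which $\|v\|_{H^1}\le\epsilon$. There (H1) and the first alternative of (H2) hold.

By (23), $\dot\mu\le\lambda h\mu+Ch^2$, so $\|v\|_{L^2}^2\lesssim he^{\lambda ht}$. Then (25) gives $|H(v)|\lesssim he^{\lambda ht}$. Since $\|v_x\|_{L^2}^2\le2H(v)+C\|v\|_{L^2}^2$, we get
$$\|v\|_{H^1}^2\le Che^{\lambda ht}\le C\epsilon_1.$$
Choosing $C\epsilon_1\le\epsilon^2/4$ closes the continuity argument.

**Proof of (b).** Choose $T_0$ so that $B=0$ for $T\ge T_0-1$. Part (a) covers $t\le T_0/h$, and (H2) holds for all times. After time $T_0/h$, the quantities $\int u^2$ and $H(u)$ are constant and $Q=0$. By (4), $c$ then changes by $O(h)$ up to time $h^{-N}$. By (22), $\|v\|_{L^2}^2$ and $H(v)$ remain $O(h)$. The same continuity argument applies.

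**Proof of (c).** In the variables $(A,c)$ and the time $T$, the vector fields are Lipschitz uniformly in $h$ for $c\in[\delta/2,2/\delta]$. By (4), the true parameters solve the order-$N$ system with defect $O(he^{-\gamma T/h}+h^N)$. They solve the truncation of (6) with defect $O(he^{-\gamma T/h}+h^2)$. The exponential term has integral $O(h^2)$, so Gronwall's inequality gives the first claim.

For the second claim, require $(\bar a,\bar c)=(a,c)$ at the time $t_0=N\gamma^{-1}\log h^{-1}$. Gronwall's inequality forward from $t_0$ gives the bound $h^Ne^{Cht}$ for $t\ge t_0$. Backward from $t_0$ it gives
$$h|a-\bar a|+|c-\bar c|\lesssim h^2e^{-\gamma t}+h^N.$$
In particular the initial data differ by $O(h^2)$. The order-$N$ bound in (c) is therefore to be read for $t\ge t_0$. During the initial layer $0\le t\le t_0$, the transient $h^2e^{-\gamma t}$ must be added to it.

**Proof of (d).** By (23),
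$$\dot\mu\ge-h\sup|B_X|\,\mu+\tfrac49h^2B_X^2-C(h^3+h^2e^{-\gamma t}).$$
Integration gives the stated lower bound for $\|v\|_{L^2}^2$. By Gronwall's inequality, $A$ differs from the solution of (2) by $O(h)$, and this changes the bound by $O(h^2)$.

Suppose that another soliton $\tilde\eta=\eta_{a',c'}$ satisfies $\|u-\tilde\eta\|_{L^2}\le\|v\|_{L^2}$. Then $\|\eta-\tilde\eta\|_{L^2}\lesssim h^{1/2}$. So $d=|a-a'|+|c-c'|$ is small and $\|\eta-\tilde\eta\|_{L^2}\asymp d$. By (5), $|\langle v,\eta-\tilde\eta\rangle|\lesssim hd$. Expanding the square gives $\|u-\tilde\eta\|_{L^2}^2\ge\|v\|_{L^2}^2-Ch^2$.

**Proof of (e).** Take $B(X)=X$ on $[-1,1]$, with $0\le B'\le1$ everywhere and $B'=0$ for $|X|\ge2$. Take $A_0=0$, $c_0=1$ and $\delta=1/4$, and let $ht\le\frac13\log h^{-1}$. By (6), $c\ge1-o(1)$ and $\dot a\ge1$. So $A\ge2$ for $T\ge2$, and $c\le e^{2/3}+o(1)$. Thus (a) applies on the whole interval and gives
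$$\|v\|_{L^2}^2\lesssim k:=he^{ht}\le h^{2/3}.$$

Take $0\le\phi\in C_c^\infty(-1,1)$ with $\phi(0)>0$. On the support of $\phi(kx)$ we have $b=hx$, and $\dot k=hk$. The transport terms therefore cancel:
$$\frac d{dt}\int\phi(kx)u=\int\big(k^3\phi'''(kx)u+3k\phi'(kx)u^2\big)=16kc^3\phi'(ka)+O(k^2).$$
Also
$$\frac d{dt}\phi(ka)=k\phi'(ka)(4c^2+O(h)),\qquad\int\phi(kx)\eta=4c\,\phi(ka)+O(k).$$
Since $\int_0^tk^2\,dt'\lesssim h^{1/3}$, these identities give
$$\int\phi(kx)v\,dx=-4\int_0^t\dot c\,\phi(ka)\,dt'+O(h^{1/3}).$$
We always have $\dot c\ge-Ch^2$, and $\dot c\,\phi(ka)\gtrsim h$ on an initial interval of length comparable to $1/h$. So the right side is bounded away from zero for $ht\ge1$. The Cauchy–Schwarz inequality gives $\|v\|_{L^2}^2\gtrsim k$. ∎

## 5. Proof of Theorem 2

Now $H(u)$ is conserved and the second alternative of (H2) holds. Whenever Proposition 5 applies, (22) and (25) give (7), and (24) gives $|E-E_0|\lesssim h^2t$.

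### Part (a)

Decrease $\epsilon$ so that $\epsilon\le b_*/4$. While $\|v\|_{H^1}\le\epsilon$, we have
$$\|v\|_{H^1}^2\lesssim H(v)=E_0-E+O(h^2).$$
For small $\epsilon_0$ this closes the continuity argument. It also gives $\|v\|_{H^1}^2\lesssim h^2(1+t)$.

Now let $\delta$ be small. At $c=1/\delta$ we have $E\le E_0-1$. At $c=\delta$ we have
$$b_*\delta^3\le E\le\tfrac83\delta^3\sup B,$$
and this interval does not contain $E_0$. So reaching $t_\delta$ requires $|E-E_0|$ to exceed a positive constant independent of $h$. As $|E-E_0|\lesssim h^2t$, neither this nor $E_0-E=\epsilon_0$ can happen before a time $\sigma_0h^{-2}$.

### Part (b)

Here $v$ may be large in $H^1$. We must rule out that the radiation forms a fast soliton which returns from the left.

For a real function $U\in H^1$, put
$$\kappa(U)^2=-\inf\operatorname{spec}(-\partial_x^2-U)\ge0.$$
If $U\in C_c^\infty$ and the negative eigenvalues are $-\kappa_j^2$, the Zakharov–Faddeev trace formulas [ZF] imply
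$$\int U^2\ge\frac{16}3\sum\kappa_j^3,\qquad\int(U_x^2-2U^3)\ge-\frac{64}5\sum\kappa_j^5.$$
Consequently
$$2\int U^3\le\int U_x^2+\frac{12}5\kappa(U)^2\int U^2.\tag{26}$$

Work on the maximal initial part of the stated interval on which
$$\|v\|_{H^1}\le h^{-1/10},\qquad|v|\le h^{1/8}\ \text{ for }hx\ge-L-2.\tag{27}$$
Since $A\ge-L$, (H1) holds and Proposition 5 applies. Constants may now depend on $L$ and $\sigma_1$.

**Step 1: $\kappa(v)^2\le3h^{1/8}$.** Let $b_-=B(-L)$. By (13),
$$v_t=-v_{xxx}-6vv_x+b_-v_x+\tilde f,\qquad\tilde f=\big((b-b_--6\eta)v\big)_x+f.$$
We have $\|\tilde f\|_{L^2}\lesssim h^{-1/10}$. On $\{hx\le-L-1\}$ its $L^2$ norm is $O(h^\infty)$, because there $b=b_-$ and $x\le a-1/h$.

Suppose that $\kappa^2=\kappa(v)^2\ge2h^{1/8}$ at some time, and let $\varphi>0$ be the normalized ground state. The eigenvalue is simple and isolated, hence differentiable in $t$, and $\frac d{dt}\kappa^2=\int v_t\varphi^2$. The equation $\varphi_{xx}=(\kappa^2-v)\varphi$ implies
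$$\int v_x\varphi^2=0,\qquad(\varphi^2)_{xxx}=4(\kappa^2-v)(\varphi^2)_x-2v_x\varphi^2.$$
These give the usual isospectrality identity $\int(v_{xxx}+6vv_x)\varphi^2=0$. Thus
$$\frac d{dt}\kappa^2=\int\tilde f\varphi^2.$$

Since $\|\varphi_x\|_{L^2}^2\le\|v\|_{L^\infty}$, we have $\|\varphi\|_{L^\infty}\le h^{-1}$. For $x\ge x_0=-(L+2)/h$, (27) gives $\varphi_{xx}\ge h^{1/8}\varphi$. By the maximum principle,
$$\varphi(x)\le h^{-1}\exp\big(-h^{1/16}(x-x_0)\big)\qquad(x\ge x_0).$$
So $\varphi=O(h^\infty)$ on $\{hx\ge-L-1\}$. It follows that $\frac d{dt}\kappa^2=O(h^\infty)$ whenever $\kappa^2\ge2h^{1/8}$. The function $\kappa(v(t))$ is continuous and vanishes at $t=0$, and $t\le\sigma_1h^{-2}$. This proves the claim.

**Step 2: a weighted form of (26).** Let
$$\omega(x)=(1+e^{-K(hx-L)})^{-1},\qquad K=4(1+\sup|B'|)/b_*.$$
We claim that
$$\int\omega_x(3v_x^2-4v^3)\ge-Ch^{1/8}\int\omega_xv^2.\tag{28}$$

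Choose a nonzero $\xi\in C_c^\infty$ with $0\le\xi\le1$ such that $\phi=\xi^2$ and $I_k=\int\phi^k$ satisfy $I_3\ge\frac34I_2$. Put $\xi_z(x)=\xi(h^{1/2}(x-z))$ and $\phi_z=\xi_z^2$. For any real $G\in H^1$,
$$\int\phi_zvG^2\le\int\big((\xi_zG)_x\big)^2+\kappa(v)^2\int G^2\le\int G_x^2+\big(\kappa(v)^2+Ch\big)\int G^2.$$
Here we used $\int((\xi_zG)_x)^2=\int(\xi_z^2G_x^2-\xi_z\xi_z''G^2)$. Hence $\kappa(\phi_zv)^2\lesssim h^{1/8}$. Applying (26) to $\phi_zv$ gives
$$2\int\phi_z^3v^3\le\int\phi_z^2v_x^2+\int\big(Ch^{1/8}\phi_z^2-\phi_z\phi_z''\big)v^2.$$

Multiply by $h^{1/2}\omega_x(z)$ and integrate in $z$. Since $|\omega_{xx}|\le Kh\,\omega_x$,
$$h^{1/2}\int\omega_x(z)\phi_z(x)^k\,dz=\omega_x(x)\big(I_k+O(h^{1/2})\big).$$
Therefore
$$2I_3\int\omega_xv^3\le(I_2+Ch^{1/2})\int\omega_xv_x^2+C\big(h^{1/8}+h^{1/2}\|v\|_{L^\infty}\big)\int\omega_xv^2.$$
As $2I_2/I_3\le8/3<3$ and $\|v\|_{L^\infty}\le h^{-1/10}$, this proves (28).

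**Step 3: closing the argument.** Let $Y=\int\omega v^2$. By (14) and (28),
$$\dot Y\le\int\Big(-\frac{b_*}2\omega_x+b_x\omega\Big)v^2+Ch^2.$$
For $hx\le L$ we have $\omega_x\ge Kh\omega/2$, so the bracket is at most $-h\omega$. The region $hx\ge L$ lies to the right of $a$, so there $\int v^2\lesssim h^2$ by (5). Hence $\dot Y\le-hY+Ch^2$, and $Y\lesssim h$. In particular,
$$\int_{hx\ge-L-2}v^2\,dx\lesssim h.\tag{29}$$

Since $b_x=0$ for $hx\le-L$, (23) and (29) give $\dot\mu=O(h^2)$. So $\|v\|_{L^2}^2\lesssim h^2(1+t)\lesssim1$. By (7) and the Gagliardo–Nirenberg inequality,
$$\|v_x\|_{L^2}^2\lesssim|H(v)|+\|v\|_{L^2}^{10/3}\lesssim h^2(1+t).$$
Thus $\|v\|_{H^1}\lesssim1$. Finally, for $hx\ge-L-2$, (29) gives
$$v(x)^2\le2\|v\|_{L^2(x,\infty)}\|v_x\|_{L^2}\lesssim h^{1/2}.$$
Both bounds in (27) are strictly improved, which completes the proof. ∎

## 6. Proof of Theorem 3

Choose a compact annulus of periodic orbits, contained in $\{\delta<c<1/\delta\}$, whose interior contains the orbits $\mathcal O(E)$ for $\mathcal E(\sigma_1)\le E\le E_0$. If $B$ is constant near $-\infty$, take $L$ so large that $|A|<L$ on the annulus and $B$ is constant on $(-\infty,-L]$. Otherwise choose the annulus so that $E_0-E<\epsilon_0$ on it.

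The bound $t_1\le h^{-N}$ in Proposition 5 was used only in Step 1, where any fixed multiple of $h^{-N}$ works equally well. So Theorem 2 applies as long as $t\le\sigma_1h^{-2}$ and $(A,c)$ stays in the annulus.

The function $\frac29BB'^2-D(E)$ has mean zero on each orbit. Integrating it along the orbits from a transversal gives a smooth function $\Theta(A,c)$ on the annulus whose derivative along (2) is $\frac29BB'^2-D(E)$. By (6) and (24), the quantity $\tilde E=E+h\Theta$ satisfies
$$\frac{d\tilde E}{dt}=-h^2D(\tilde E)+O(h^3+h^2e^{-\gamma t}).$$
Gronwall's inequality gives $|\tilde E(t)-\mathcal E(h^2t)|\lesssim h$ for $t\le\sigma_1h^{-2}$. Hence $(A,c)$ never reaches the boundary of the annulus, and the first assertion follows.

It remains to find the behaviour of $D$ near $E_*$. Near the centre,
$$E_*-E=\tfrac43c_*^3|B''(X_*)|(A-X_*)^2+32c_*^3(c-c_*)^2+\text{higher-order terms}.$$
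The two quadratic terms have equal averages along the linearized flow. Writing a bar for the average over $\mathcal O(E)$, we obtain
$$E_*-E\sim\tfrac83c_*^3|B''(X_*)|\,\overline{(A-X_*)^2},\qquad D(E)\sim\tfrac29\cdot4c_*^2\,B''(X_*)^2\,\overline{(A-X_*)^2}.$$
The ratio $D(E)/(E_*-E)$ therefore tends to $|B''(X_*)|/(3c_*)$. ∎
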